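\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HEG}{\operatorname{HEG}}
\newcommand{\Rad}{\operatorname{Rad}_{\operatorname{Ell}}}

\title[Commutators and automatic continuity]{Commutators and automatic continuity for acylindrical actions on hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Bogopolski and Corson: an abstract homomorphism from a completely metrizable or locally compact Hausdorff group either takes values in the elliptic radical of its target, or has finite image on an open normal subgroup. The proof iterates commutators with one fixed loxodromic element.

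The theorem was stated more generally for locally countably compact Hausdorff groups. Known topologies on free abelian groups show that this statement is false, and we determine exactly when it holds. We also reprove the companion theorem on the Hawaiian earring group, without its coboundedness assumption.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When does the geometry of a discrete group $G$ force an abstract homomorphism from a topological group $H$ to $G$ to be continuous, or nearly so? Suppose that $H$ is completely metrizable or locally compact Hausdorff. Dudley~\cite{Du} proved continuity when $G$ is free. When $G$ is a free product, continuity holds unless the image is conjugate into a factor. This is due to Morris and Nickolas~\cite{MN} for locally compact $H$, and to Slutsky~\cite{Sl} for completely metrizable $H$. Bogopolski and Corson~\cite{BC} found a dichotomy of this kind for all groups acting acylindrically on hyperbolic spaces.

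\begin{definition}[\cite{BC}]
An element of a group $G$ belongs to the {\it elliptic radical} $\Rad(G)$ if its orbits are bounded in every acylindrical action of $G$ on a hyperbolic space.
\end{definition}

Our main purpose is to give a short proof of their dichotomy.

\begin{bigtheorem}[Bogopolski--Corson]\label{A}
Let $\varphi:H\to G$ be an abstract homomorphism from a completely metrizable or locally compact Hausdorff group to any group. Then
\begin{equation}\tag{$*$}\label{star}
\varphi(H)\subseteq\Rad(G),\ \text{ or }\ \varphi(V)\text{ is finite for some open normal }V\leqslant H.
\end{equation}
\end{bigtheorem}

In \cite[Theorem A]{BC}, the conclusion \eqref{star} is asserted for all locally {\it countably} compact Hausdorff groups as well. We do not prove it in that generality, because it is false.

\begin{example}\label{counter}
The free abelian group $H$ of rank $2^{\aleph_0}$ admits a countably compact Hausdorff group topology. Tkachenko~\cite{Tk} proved this under the Continuum Hypothesis, and a recent preprint of Trianon Fraga and Rodrigues~\cite[Theorem~1.1]{TR} proves it in ZFC. Map $H$ by a coordinate projection onto the subgroup $\langle a\rangle$ of the free group $G=F(a,b)$. The action on the Cayley tree shows that $a\notin\Rad(G)$. If $V\leqslant H$ is open, then $H/V$ is discrete and countably compact, hence finite, so the image of $V$ is infinite. Thus \eqref{star} fails.
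\end{example}

Tkachenko's result alone already excludes a proof of the general assertion in ZFC, if ZFC is consistent. The gap in~\cite{BC} is in part~(b) of the proof of Proposition~5.1. The sets $J_i$ defined there are treated as closed, but a continuous image of a countably compact set need not be closed. The same example contradicts the locally countably compact clause of \cite[Theorem~1]{CCK}. The correct statement is the following.

\begin{bigtheorem}\label{B}
Let $\varphi:H\to G$ be an abstract homomorphism from a locally countably compact Hausdorff group to any group. Then \eqref{star} holds if and only if $\varphi(N)\subseteq\Rad(G)$ for every countably compact subgroup $N\leqslant H$. This condition is satisfied whenever no countably compact abelian subgroup of $H$ maps homomorphically onto $\mathbb Z$.
\end{bigtheorem}

Together, Theorems~\ref{A} and~\ref{B} establish \cite[Theorem~A]{BC} in every instance in which it is true. The same method gives the second main theorem of that paper, \cite[Theorem~B]{BC}, where the action was also assumed to be cobounded. The Hawaiian earring group $\HEG$ and its subgroups $\HEG^n$ are recalled in Section~\ref{secC}.

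\begin{bigtheorem}\label{C}
If $G$ acts acylindrically on a hyperbolic space and $\varphi:\HEG\to G$ is a homomorphism, then for some $n$ all elements of $\varphi(\HEG^n)$ are elliptic.
\end{bigtheorem}

Let us compare our proof of Theorem~\ref{A} with that in~\cite{BC}, which is the only earlier proof we know. Both follow Dudley's scheme: one solves an infinite system $x_i=f_i(x_{i+1})$ in $H$ and shows that its image has no solution in $G$. In~\cite{Du,Sl,BC} the maps have the form $x\mapsto ux^m$. This makes it necessary to decide whether the unknowns are elliptic or loxodromic, and to estimate powers and products uniformly over all loxodromic elements. The proof in~\cite{BC} also uses a reduction to cobounded actions, a fixed point result of Koubi, and a lemma of Osin on $s$-normal subgroups.

We instead fix one loxodromic element $g$ and use the maps
$$
x\longmapsto u\,xg^kx^{-1}g^{-k}.
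$$
We measure $x$ by the distance from a base point $o$ to the set $x\langle g\rangle o$. One thin pentagon shows that, for large $k$, such a map increases this distance at every $x$ outside a virtually cyclic subgroup $E(g)$. Hence $\varphi^{-1}(E(g))$ is open, and Dudley's argument for $\mathbb Z$ finishes the proof. None of the tools just listed is needed. The only geometric results quoted for Theorems~\ref{A} and~\ref{C} are the stability of quasi-geodesics and the fact that non-elliptic elements are loxodromic.

Section~\ref{secGeom} contains the geometry and Section~\ref{secDudley} the topology. Theorems~\ref{A}, \ref{B} and~\ref{C} are proved in Sections~\ref{secA}, \ref{secB} and~\ref{secC}, respectively.

\section{Acylindrical actions on hyperbolic spaces}\label{secGeom}

\subsection{Notation and standard facts}

Let $(S,d)$ be a $\delta$-hyperbolic space: $S$ is geodesic, and each side of a geodesic triangle lies within $\delta$ of the union of the other two. Then each side of a geodesic $n$-gon lies within $(n-2)\delta$ of the union of the others. Let $G$ act on $S$ by isometries and {\it acylindrically}. This means that for every $\varepsilon>0$ there are $R(\varepsilon)$ and $N(\varepsilon)$ such that, whenever $d(p,q)\geqslant R(\varepsilon)$, at most $N(\varepsilon)$ elements of $G$ move both $p$ and $q$ by at most $\varepsilon$.

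Fix $o\in S$ and write $A_g=\langle g\rangle o$. An element $g$ is {\it elliptic} if $A_g$ is bounded, and {\it loxodromic} if $n\mapsto g^no$ is a quasi-isometric embedding of $\mathbb Z$. Every element of $G$ is of one of these two types (\cite[Lemma~2.2]{Bow}; see also \cite[Theorem~1.1]{Os}). A loxodromic element $g$ has the following properties.

\begin{enumerate}
\item[(L1)] The points $g^no$ are distinct, and for each $r$ there is $\nu(r)\in\mathbb N$ such that subsets of $A_g$ of diameter at most $r$ have at most $\nu(r)$ points. In particular, every point of $S$ has a nearest point in $A_g$.
\item[(L2)] There is $\sigma>0$ such that, for $m\leqslant n$, every geodesic $[g^mo,g^no]$ is at Hausdorff distance at most $\sigma$ from $\{g^mo,\dots,g^no\}$.
\end{enumerate}
The first is immediate from the definition. The second is the stability of quasi-geodesics \cite[Theorem~III.H.1.7]{BH}. When two loxodromic elements are given, we choose $\nu$ and $\sigma$ to serve for both.

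For loxodromic $a,b$ write $a\sim b$ if $\langle a\rangle\cap\langle b\rangle\neq1$. This equivalence relation is preserved by conjugation. Therefore
$$
E(g)=\{x\in G\mid xgx^{-1}\sim g\}
$$
is a subgroup. It contains the centralizer of every nontrivial power of $g$.

\subsection{Two lemmas on loxodromic elements}

For Theorem~\ref{A} only the case $a=b$ of these lemmas is needed. The first is well known (compare \cite[Proposition~6]{BF} and \cite[Lemma~6.5]{DGO}), and we include a proof.

\begin{lemma}\label{overlap}
Let $a,b\in G$ be loxodromic.
\begin{enumerate}
\item[(a)] For every $r\geqslant0$ there is $D\in\mathbb N$ such that, whenever $xax^{-1}\not\sim b$, at most $D$ points of $A_b$ lie within $r$ of $xA_a$.
\item[(b)] The subgroup $\langle a\rangle$ has finite index in $E(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\varepsilon=r+2\sigma+2\delta$, choose $l\in\mathbb N$ with $d(o,b^lo)\geqslant R(2\varepsilon)$, and set
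$$
\Phi=\{z\in G\mid d(zo,o)\leqslant\varepsilon,\ \ d(zb^lo,A_a)\leqslant\varepsilon\}.
$$
This set is finite. Indeed, for $z\in\Phi$, a point of $A_a$ nearest to $zb^lo$ lies within $d(o,b^lo)+2\varepsilon$ of $o$, so there are finitely many possibilities for it. If $z,z'\in\Phi$ give the same point, then $z^{-1}z'$ moves $o$ and $b^lo$ by at most $2\varepsilon$, and acylindricity applies. Moreover,
\begin{equation}\label{coset}
\text{if $b^so$ and $b^{s+l}o$ lie within $\varepsilon$ of $xA_a$, then }x^{-1}b^s\in\langle a\rangle\Phi,
\end{equation}
since $a^{-t}x^{-1}b^s\in\Phi$ for any $t$ with $d(b^so,xa^to)\leqslant\varepsilon$.

(a) Let $D=l+|\Phi|$, and suppose that more than $D$ points of $A_b$ lie within $r$ of $xA_a$. Then there are $m,n$ with $n-m\geqslant D$ and points $p,q\in xA_a$ within $r$ of $b^mo,b^no$, respectively. For $m\leqslant s\leqslant n$, the point $b^so$ lies within $\sigma+2\delta$ of
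\begin{equation}\label{quad}
[b^mo,p]\cup[p,q]\cup[q,b^no].
\end{equation}
The middle segment lies within $\sigma$ of $xA_a$, and the outer ones within $r$. So $b^so$ lies within $\varepsilon$ of $xA_a$. By~\eqref{coset}, two of the elements $x^{-1}b^s$ with $m\leqslant s\leqslant m+|\Phi|$ belong to the same coset $\langle a\rangle z$. Thus $x^{-1}b^jx\in\langle a\rangle$ for some $j\neq0$, that is, $xax^{-1}\sim b$.

(b) Take $b=a$ and $r=0$ in the definition of $\Phi$, and let $x\in E(a)$. A nontrivial power of $a$ preserves $xA_a$, so $A_a$ lies in some bounded neighborhood of $xA_a$. Given $s$, form~\eqref{quad} with $p,q\in xA_a$ nearest to $a^mo,a^no$. The outer segments have bounded length, so they are farther than $\sigma+2\delta$ from $a^so$ once $s-m$ and $n-s$ are large. Hence every $a^so$ lies within $2\sigma+2\delta=\varepsilon$ of $xA_a$. Now~\eqref{coset} gives $x^{-1}\in\langle a\rangle\Phi$, so the index is at most $|\Phi|$.
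\end{proof}

The second lemma is an estimate of the kind familiar from ping-pong arguments and from projections between axes, as in~\cite{BBF}. The point is that $k$ does not depend on $x$.

\begin{lemma}\label{pentagon}
For any loxodromic $a,b\in G$ and any $M\geqslant0$ there is $k\in\mathbb N$ such that
$$
d(o,\,xb^kx^{-1}A_a)\geqslant d(o,xA_b)+M
$$
for all $x\in G$ with $xbx^{-1}\not\sim a$.
\end{lemma}

\begin{proof}
Put $c=\sigma+3\delta$, take $D$ from Lemma~\ref{overlap}(a) for $r=c+\sigma$, and set
$$
k=2\nu(4c)+D+\nu(M+3c).
$$
Let $p=x^{-1}o$ and $q\in x^{-1}A_a$. We have to show that $d(p,b^kq)\geqslant d(p,A_b)+M$. Choose $p'\in A_b$ nearest to $p$, and consider a geodesic pentagon with consecutive vertices
$$
p',\quad p,\quad b^kq,\quad b^kp,\quad b^kp'.
$$
Each of the $k+1$ points $p',bp',\dots,b^kp'$ of $A_b$ lies within $\sigma$ of $[p',b^kp']$, hence within $c$ of one of the other four sides. We count the points of $A_b$ near three of these sides.

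\smallskip
$\bullet$ Suppose that $v\in A_b$ lies within $c$ of $w\in[p',p]$. Since $d(p,p')\leqslant d(p,v)$, we have $d(w,p')\leqslant c$, and so $d(v,p')\leqslant2c$. There are at most $\nu(4c)$ such points $v$. The same bound holds for the side $[b^kp',b^kp]$.

\smallskip
$\bullet$ The side $[b^kp,b^kq]$ has both endpoints in $yA_a$, where $y=b^kx^{-1}$, so it lies within $\sigma$ of $yA_a$. Since $yay^{-1}\not\sim b$, at most $D$ points of $A_b$ lie within $c$ of this side.

\smallskip
Consequently more than $\nu(M+3c)$ points of $A_b$ lie within $c$ of $[p,b^kq]$, and two of them are more than $M+3c$ apart. The corresponding points of $[p,b^kq]$ are more than $M+c$ apart, and each is at distance at least $d(p,A_b)-c$ from $p$. Hence $d(p,b^kq)\geqslant d(p,A_b)+M$.
\end{proof}

\section{Infinite systems of equations in topological groups}\label{secDudley}

This section is Dudley's argument~\cite{Du}, with arbitrary words in place of powers (compare also~\cite{Sh}). A {\it word map} of a group $G$ is a map $x\mapsto c_0x^{n_1}c_1\cdots x^{n_r}c_r$ with exponents $n_i\in\mathbb Z$ and coefficients $c_i\in G$.

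\begin{definition}
A subset $P$ of a group $G$ is {\it repelling} if there are a function $\rho:P\to[0,\infty)$ and word maps $f_u$ of $G$, one for each $u\in P$, such that
$$
f_u(1)=u,\qquad f_u(G)\subseteq P,\qquad \rho(f_u(x))\geqslant\rho(x)+1\ \text{ for all }x\in P.
$$
\end{definition}

In this situation, for any $u_1,u_2,\ldots\in P$, the system
\begin{equation}\label{system}
x_i=f_{u_i}(x_{i+1}),\qquad i\in\mathbb N,
\end{equation}
has no solution in $G$. Indeed, all $x_i$ would lie in $P$, and the nonnegative numbers $\rho(x_i)$ would drop by at least $1$ at each step.

\begin{example}\label{cyclic}
Suppose that a group $E$ has an infinite cyclic subgroup $\langle g\rangle$ of finite index $n$. Then $P=\langle g\rangle\setminus\{1\}$ is repelling in $E$. To see this, put
$$
\rho(g^s)=|s|,\qquad f_u(x)=ux^{n!\,(\rho(u)+2)}.
$$
Let $u=g^s\neq1$. Every $x\in E$ satisfies $x^{n!}=g^t$ for some $t$, and so $f_u(x)=g^{s+t(|s|+2)}\in P$. For $x\in P$ we have $\rho(f_u(x))\geqslant(|s|+2)\rho(x)-|s|\geqslant\rho(x)+1$.
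\end{example}

\begin{lemma}\label{dudley}
Let $H$ be completely metrizable or locally compact Hausdorff, let $\varphi:H\to G$ be an epimorphism, and let $P\subseteq G$ be repelling. Then $\varphi(U)\cap P=\emptyset$ for some neighborhood $U$ of $1$.
\end{lemma}

\begin{proof}
Suppose not. In the first case fix a compatible complete metric and put $K=H$. In the second let $K$ be a compact neighborhood of $1$. We construct neighborhoods $U_i\subseteq K$ of $1$ and word maps $F_i$ of $H$, starting from $U_1=K$.

Given $U_i$, choose $h_i\in U_i$ with $u_i=\varphi(h_i)\in P$. Lifting the coefficients of $f_{u_i}$, we obtain a word map $F_i$ with $\varphi\circ F_i=f_{u_i}\circ\varphi$. After multiplying it by an element of $\ker\varphi$, we have $F_i(1)=h_i$. Word maps are continuous, so we can choose $U_{i+1}$ with $F_i(U_{i+1})\subseteq U_i$. In the metric case we also require the sets $F_j\circ\dots\circ F_i(U_{i+1})$, $j\leqslant i$, to have diameter at most $2^{-i}$.

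Define $w^{(n)}\in\prod_jU_j$ by $w^{(n)}_j=1$ for $j>n$ and $w^{(n)}_j=F_j(w^{(n)}_{j+1})$ for $j\leqslant n$. The sequence $(w^{(n)})$ has a cluster point $w\in H^{\mathbb N}$. In the locally compact case this holds because $K^{\mathbb N}$ is compact. In the metric case each coordinate is Cauchy, because $w_j^{(n)}\in F_j\circ\dots\circ F_i(U_{i+1})$ for $n\geqslant i\geqslant j$.

The equation $w_j=F_j(w_{j+1})$ defines a closed subset of $H^{\mathbb N}$ containing $w^{(n)}$ for all $n\geqslant j$, so $w$ satisfies it. Then the elements $x_j=\varphi(w_j)$ solve~\eqref{system}, a contradiction.
\end{proof}

\begin{corollary}\label{finite}
Let $H$ and $\varphi$ be as in Lemma~\ref{dudley}. Suppose that $G$ has an infinite virtually cyclic subgroup $E$ such that $G\setminus E$ is repelling. Then some neighborhood of $1$ has finite image under $\varphi$.
\end{corollary}

\begin{proof}
By Lemma~\ref{dudley}, the subgroup $H_1=\varphi^{-1}(E)$ is open. Hence it is closed, and is again completely metrizable or locally compact. Let $\langle g\rangle$ have finite index in $E$. By Example~\ref{cyclic} and Lemma~\ref{dudley} applied to $H_1\to E$, there is a neighborhood $U\subseteq H_1$ of $1$ with $\varphi(U)\cap\langle g\rangle=\{1\}$. Choose a neighborhood $W$ of $1$ with $W^{-1}W\subseteq U$. Distinct elements of $\varphi(W)$ lie in distinct left cosets of $\langle g\rangle$ in $E$, so $\varphi(W)$ is finite.
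\end{proof}

The next observation is taken from \cite[Section~7]{BC}.

\begin{lemma}\label{normal}
Let $\varphi$ be an abstract homomorphism defined on a topological group $H$. If some neighborhood of $1$ has finite image, then so does some open normal subgroup.
\end{lemma}

\begin{proof}
Choose a neighborhood $W$ of $1$ for which $F=\varphi(W)$ has least cardinality. Every smaller neighborhood of $1$ also has image $F$. Applying this to a neighborhood $U$ with $U^{-1}U\subseteq W$, and to $W\cap hWh^{-1}$ for $h\in H$, we get $F^{-1}F\subseteq F$ and $F\subseteq\varphi(h)F\varphi(h)^{-1}$. Thus $F$ is a normal subgroup of $\varphi(H)$, and $\varphi^{-1}(F)$ is as required.
\end{proof}

\section{Proof of Theorem~\ref{A}}\label{secA}

\begin{proposition}\label{main}
If $G$ acts acylindrically on a hyperbolic space and $g\in G$ is loxodromic, then $P=G\setminus E(g)$ is repelling.
\end{proposition}

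\begin{proof}
For $x\in G$ put $\rho(x)=d(o,xA_g)$. This function is constant on left cosets of $\langle g\rangle$, so by Lemma~\ref{overlap}(b) it is bounded on $E(g)$ by some $B$. Given $u\in P$, take $k$ from Lemma~\ref{pentagon} for $a=b=g$ and $M=d(o,uo)+B+1$, and set
$$
f_u(x)=u\,xg^kx^{-1}g^{-k}.
$$
Then $f_u(1)=u$. If $x\in E(g)$, then $f_u(x)\in uE(g)\subseteq P$. If $x\in P$, then
$$
\rho(f_u(x))\geqslant d(o,\,xg^kx^{-1}A_g)-d(o,uo)\geqslant\rho(x)+B+1.
$$
This gives the required inequality. Since the right side exceeds $B$, it also shows that $f_u(x)\in P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Suppose that $\varphi(H)\not\subseteq\Rad(G)$. Then some $g\in\varphi(H)$ is loxodromic for an acylindrical action of $G$ on a hyperbolic space. Restrict this action to $\varphi(H)$ and form $E(g)$ in that group. By Lemma~\ref{overlap}(b) and Proposition~\ref{main}, we can apply Corollary~\ref{finite} to $H\to\varphi(H)$ with $E=E(g)$. Lemma~\ref{normal} then provides $V$.
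\end{proof}

\section{Proof of Theorem~\ref{B}}\label{secB}

We reduce to the locally compact case by means of three known results.

\begin{enumerate}
\item[(i)] (Weil~\cite{We}) A Hausdorff group with a precompact neighborhood of $1$ is a dense subgroup of a locally compact Hausdorff group. Here a set is {\it precompact} if it is covered by finitely many left translates of each neighborhood of $1$.
\item[(ii)] (Kakutani--Kodaira, see \cite[Theorem~8.7]{HR}) In a compactly generated locally compact Hausdorff group $L$, every neighborhood of $1$ contains a compact normal subgroup $C$ with $L/C$ metrizable.
\item[(iii)] (Osin \cite[Theorem~1.1]{Os}) A group acting acylindrically on a hyperbolic space without loxodromic elements has bounded orbits.
\end{enumerate}

\medskip
{\it Necessity.} Let $N\leqslant H$ be countably compact. If $\varphi(H)\subseteq\Rad(G)$, there is nothing to prove. If $V$ is open and normal with finite image, then $N/(N\cap V)$ is discrete and countably compact, hence finite. So $\varphi(N)$ is finite and lies in $\Rad(G)$.

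\medskip
{\it Sufficiency.} We may assume that some $g=\varphi(h)$ is loxodromic for an acylindrical action of $G$ on a hyperbolic space. Let $K$ be a countably compact neighborhood of $1$ in $H$. It is precompact, since a sequence with $x_n\notin x_mU$ for all $m<n$, where $U$ is a fixed neighborhood of $1$, has no cluster point. By~(i), $H$ is dense in a locally compact group $\widehat H$.

Choose a relatively compact open neighborhood $O$ of $1$ in $\widehat H$ with $O\cap H\subseteq K$. Apply~(ii) to the open subgroup $L=\langle\overline O,h\rangle$ to obtain $C\subseteq O$, and let $\pi:L\to L/C$ be the projection. The subgroup $H_1=H\cap L$ is open in $H$ and dense in $L$. Its normal subgroup $N=H\cap C$ is a closed subset of $K$, and so is countably compact.

\medskip
{\bf Claim 1.} $\pi(H_1)=L/C$.

\smallskip
The set $K\cap L$ is closed in $K$. So $\pi(K\cap L)$ is a countably compact subset of a metrizable space, and is therefore closed. It contains $\pi(O\cap H)$, and hence $\pi(O)$. Thus the dense subgroup $\pi(H_1)$ is open, and the claim follows.

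\medskip
{\bf Claim 2.} The normal subgroup $F=\varphi(N)$ of $G_1=\varphi(H_1)$ is finite.

\smallskip
By hypothesis $F$ has no loxodromic elements. By~(iii), there is $\varepsilon>0$ such that all elements of $F$ move $o$ by at most $\varepsilon$. Since $g$ normalizes $F$, they also move each $g^no$ by at most $\varepsilon$. The claim follows from acylindricity on taking $n$ large.

\medskip
Form $E=E(g)$ in $G_1$. A nontrivial power of $g$ centralizes $F$, so $F\leqslant E$. The complement of $E/F$ in $G_1/F$ is repelling: use the word maps induced by those of Proposition~\ref{main} and the function $xF\mapsto\max_{y\in xF}\rho(y)$. The required inequality holds because $f_u(xF)\subseteq f_u(x)F$.

By Claim~1, $\varphi$ induces an epimorphism $L/C\to G_1/F$. By Corollary~\ref{finite}, some neighborhood of $1$ in $L/C$ has finite image. Its preimage in $H_1$ is a neighborhood of $1$ in $H$, and has finite image in $G$ by Claim~2. Now Lemma~\ref{normal} gives~\eqref{star}.

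\medskip
{\it The last assertion.} Suppose that $N\leqslant H$ is countably compact and that $h\in N$ has image $g\notin\Rad(G)$. Choose an acylindrical action on a hyperbolic space for which $g$ is loxodromic. The closure of $\langle h\rangle$ in $N$ is countably compact and abelian. Its image contains and centralizes $g$, so it lies in $E(g)$. This image is an infinite finitely generated abelian group, and therefore maps onto~$\mathbb Z$.\hfill$\Box$

\section{Proof of Theorem~\ref{C}}\label{secC}

Elements of $\HEG$ are represented by words in letters $e_1^{\pm1},e_2^{\pm1},\dots$, indexed by arbitrary totally ordered sets, in which each letter occurs finitely often. Two words are identified if, for every $n$, deleting all letters of index greater than $n$ turns them into equal elements of the free group. The product is concatenation. The subgroup $\HEG^n$ is represented by the words with no letters of index at most $n$.

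We use the infinite substitution which goes back to Higman~\cite{Hi}. For $i\geqslant n$, let $F_i$ be a word map with coefficients in $\HEG^i$. Start with a symbol $t_i$ and, for $j=i,i+1,\dots$ in turn, replace every $t_j^{\pm1}$ by $F_j(t_{j+1})^{\pm1}$. The occurrences of letters inserted in this process form a totally ordered set. A letter $e_m^{\pm1}$ is inserted only at stages $j<m$, and finitely often at each. So we obtain words $w_i\in\HEG^i$, and $w_i=F_i(w_{i+1})$ by construction. Writing $G_i=\varphi(\HEG^i)$, we conclude:
\begin{enumerate}
\item[(S)] If $f_i$ is a word map with coefficients in $G_i$ for each $i\geqslant n$, then the system $x_i=f_i(x_{i+1})$, $i\geqslant n$, has a solution in $G_n$.
\end{enumerate}
Assume, for a contradiction, that every $G_i$ contains a loxodromic element.

\medskip
{\it Case 1.} Suppose that $G_n\leqslant E(g)$ for some $n$ and some loxodromic $g$.

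For $i\geqslant n$ the infinite group $G_i$ contains a nontrivial element $u_i$ of $\langle g\rangle$. Apply (S) to the maps $f_{u_i}$ of Example~\ref{cyclic}. This solves a system of the form~\eqref{system} in $E(g)$, which is impossible.

\medskip
{\it Case 2.} Suppose that there are no such $n$ and $g$.

We can choose loxodromic elements $g_i\in G_i$ successively so that $g_i\not\sim g_{i-1}$. Indeed, if $g\in G_i$ is loxodromic and $u\in G_i\setminus E(g)$, then at least one of $g$ and $ugu^{-1}$ is suitable. For $i\geqslant2$ put
$$
P_i=\{x\in G\mid xg_ix^{-1}\not\sim g_{i-1}\},\qquad\rho_i(x)=d(o,xA_{g_i}).
$$
Then $E(g_i)\subseteq P_i$. The complement of $P_i$ is empty or is a left coset of $E(g_i)$, so $\rho_i$ is bounded on it by some $B_i\geqslant0$. Take $k_i$ from Lemma~\ref{pentagon} for $a=g_i$, $b=g_{i+1}$ and $M=B_i+1$. By (S), there are elements $x_i\in G$ with
$$
x_i=x_{i+1}\,g_{i+1}^{k_i}\,x_{i+1}^{-1},\qquad i\geqslant2.
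$$
If $x_{i+1}\notin P_{i+1}$, then $x_i\sim g_i$, so $x_i\in E(g_i)\subseteq P_i$. If $x_{i+1}\in P_{i+1}$, then
$$
\rho_i(x_i)\geqslant\rho_{i+1}(x_{i+1})+B_i+1,
$$
and again $x_i\in P_i$. Hence $x_i\in P_i$ for every $i\geqslant2$, so the last inequality holds for every $i\geqslant2$. This is impossible for nonnegative numbers.\hfill$\Box$

\end{document}
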